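\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ph}{\hat{\mathbf p}}
\newcommand{\cell}[1]{(\!(#1)\!)}

\begin{document}

\title{Thermomechanical Effect in Normal Liquid $^3$He beyond the Knudsen Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermomechanical coefficient of a Fermi liquid in a porous plug is
calculated with both wall and quasiparticle collisions included. It is
written $\Delta P/\Delta T=c\,{\cal L}\,s/3v$, where $s/3v$ is the
collisionless value of Edwards, Culman and He and ${\cal L}$ is the
reduced Lorenz ratio of the plug. If all mean free paths are energy
independent, $c=1$ for every pore shape and every ratio of mean free path
$\ell$ to pore size $d$. The true Landau collision integral behaves
differently. Its particle--hole asymmetric part is shown to be tridiagonal
in the Brooker--Sykes basis, and this gives $c$ exactly at both ends of the
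crossover. For a contact interaction the first collisions lower $c$,
whatever the pore shape, and push the coefficient extracted by the
Nordheim--Gorter rule below $s/3v$. This is the direction of the
unexplained downturn seen by Sawkey et al. For $\ell\ll d$ the coefficient
is at most of order $(\ell/d)^2$, whereas that rule gives $\ell/d$. With
specular walls $c$ then tends to a constant of the bulk liquid, which is
found as an explicit series and equals 0.30 for a contact interaction. The
measured low temperature value $s/6v$ and the size of the giant effect in
pure $^3$He are not explained.
\end{abstract}

\maketitle

\section{Introduction}

Sawkey, Deptuck, Greenwood and Harrison \cite{SDGH} measured the pressure
difference $\Delta P$ that a temperature difference $\Delta T$ sustains
across a plug of packed powder filled with normal liquid $^3$He. With the
pores plated by $^4$He they found $\Delta P/\Delta T\approx s/6v$ below
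10~mK, $s$ and $v$ being the molar entropy and volume. Without the plating
the coefficient was up to 30 times larger. Their temperature range extends
to the point where the bulk mean free path $\ell\propto T^{-2}$ is
comparable with the pore size $d$, so the data had to be corrected for
collisions between quasiparticles. Above 10~mK the corrected coefficient
for the plated plug fell below its linear law. The authors suspected the
correction and left the crossover to hydrodynamic flow as a problem for
theory.

The next two sections summarize the theory with which those data were
compared and the later work on collisions.

\subsection{Theory}

Let $x=(\epsilon-\mu)/k_BT$, and let $\langle\cdots\rangle$ be the average
with weight $w(x)=1/[4\cosh^2(x/2)]$. Without collisions, and with elastic
walls, each energy is a separate channel of conductance $G(x)$. The usual
Mott argument then gives
\begin{equation}
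\frac{\Delta P}{\Delta T}=\frac sv-nk_B\frac{\langle xG\rangle}{\langle G\rangle},
\label{mott}
\end{equation}
where $n$ is the number density. Geometrical scattering has $G\propto p^2$,
and one recovers the value $s/3v$ of Edwards, Culman and He \cite{ECH}.

The Nordheim--Gorter rule \cite{NG}, as applied in Ref.~\cite{SDGH},
asserts that collisions multiply this value by $R_{\rm bd}/R$. Here $R$ is
the thermal resistance and $R_{\rm bd}$ its value with boundary scattering
alone. The quantity extracted from the experiment was therefore
\begin{equation}
\left(\frac{\Delta P}{\Delta T}\right)_{\rm NG}
=\frac{R}{R_{\rm bd}}\,\frac{\Delta P}{\Delta T}.
\label{ng}
\end{equation}

\subsection{Mutual Scattering of $^3$He Quasiparticles}

Brooker and Sykes, and H{\o}jgaard Jensen, Smith and Wilkins, diagonalized
the Landau collision integral at leading order in $T/T_F$ \cite{BS}. Their
solution has been extended to heat flow with uniformly distributed elastic
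scatterers \cite{SS}. The crossover in mass flow has been studied in
cylindrical pores \cite{SH} and in aerogel \cite{Tak}. At this order,
however, particles and holes are equivalent and the thermomechanical
effect vanishes. The next order is needed.

The closest work concerns the electronic analogue, the thermopower. Lee et
al.\ \cite{Lee} solved the crossover for uniform disorder in the relaxation
time approximation. Beardo et al.\ \cite{Bea} included walls, using the
Callaway model. Hofmann \cite{Hof} kept the particle--hole asymmetry of the
collisions for a two-dimensional liquid, with two energy moments and a
plane-wave drive in place of walls. He found that it raises the
thermopower, which in the present language lowers $\Delta P/\Delta T$. Two
ideas used below come from rarefied gas dynamics: the thermal stress slip
of Sone and Aoki \cite{Sone}, and the use of reciprocity to obtain cross
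effects \cite{Takata}.

This paper treats a three-dimensional liquid with walls of general shape
and with no truncation of the collision integral. The main results are
Eqs.~(\ref{matrix}), (\ref{onset}), (\ref{down}), (\ref{hydro}) and
(\ref{series}). Section II sets up the problem and finds the asymmetric
part of the collision integral. Section III derives the coefficient and
compares it with the measurements, and Section IV gives the conclusions.

\section{The Calculation}

The plug is modelled as a connected periodic pore space with a unit cell of
any shape. The walls are smooth, their normals span all three directions,
and $d\gg1/k_F$. The coordinate along the plug is $\xi$. We use the
linearized Landau--Boltzmann equation and, as usual, take the existence of
its steady solutions for granted. Put
\begin{equation}
\lambda=\frac{k_BT}{p_Fv_F},\qquad y=\frac p{p_F}=1+\lambda x+O(\lambda^2),
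\qquad
(\psi,\phi)=\Big\langle y^2\!\int\!\frac{d\ph}{4\pi}\,\psi\phi\Big\rangle .
\end{equation}
The integral of $(\psi,\phi)$ over the pores, per unit volume of plug, is
written $\cell{\psi,\phi}$.

Let the distribution be $n_0-(\partial n_0/\partial\epsilon)\phi$, with the
Fermi function $n_0$ evaluated at the local quasiparticle energy. The
Landau parameters then drop out of the streaming term and of the currents.
Dividing the steady equation by the quasiparticle speed gives
\begin{equation}
\ph\cdot\nabla\phi+L\phi=0 .
\label{kin}
\end{equation}
The collision operator $L\propto1/\ell$ is symmetric and non-negative. Its
null space is spanned by $1$, $x$ and $y\ph$, and it has a bounded inverse
on the orthogonal complement. On angular harmonics of order $l$ it acts as
an operator $L_l$ in $x$.

The walls scatter elastically. A fraction $\nu$ is reflected specularly and
the rest diffusely, and $\nu$ is independent of energy unless stated
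otherwise. For an incident direction $\ph$ with mirror image $\ph^*$, put
$\phi^\pm=[\phi(\ph)\pm\phi(\ph^*)]/2$. The boundary condition is
\begin{equation}
\phi^-=\beta{\cal Q}\phi^+,\qquad \beta=(1-\nu)/(1+\nu),
\label{wall}
\end{equation}
where ${\cal Q}$ subtracts the flux-weighted angular mean at fixed $x$.

The entropy per particle is $k_B\sigma$, where
$\sigma=(y,x)/(y,1)\simeq\pi^2\lambda$. In particular
\begin{equation}
(y,x-\sigma)=0 .
\label{orth}
\end{equation}
Local equilibrium corresponds to $\phi=\delta P/n+(x-\sigma)k_B\delta T$.
For $F$ linear in $x$, let $\phi_F$ be the solution of (\ref{kin}) and
(\ref{wall}) with $\phi_F+F\xi$ periodic. Write $\phi_P$ for $F=1$ and
$\phi_T$ for $F=x-\sigma$. Up to a common factor the Onsager coefficients
are
\begin{equation}
M_{11}=\cell{\hat p_\xi,\phi_P},\qquad M_{12}=\cell{\hat p_\xi,\phi_T},\qquad
M_{22}=\cell{(x-\sigma)\hat p_\xi,\phi_T}.
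\end{equation}
Zero mass flow requires $\Delta P/\Delta T=-nk_BM_{12}/M_{11}$. To leading
order in $\lambda$ this is
\begin{equation}
\frac{\Delta P}{\Delta T}=c\,{\cal L}\,\frac s{3v},\qquad
c=-\frac{M_{12}}{\lambda M_{22}},\qquad
{\cal L}=\frac{3M_{22}}{\pi^2M_{11}} .
\label{law}
\end{equation}
Without collisions ${\cal L}=1$. In general
${\cal L}=(R_{\rm bd}/R)(Z/Z_{\rm bd})$, where $Z$ is the pressure drop per
unit volume flow rate, so ${\cal L}$ is measurable. The task is to find $c$.

Two identities will be used. Let $\{\psi,\phi\}$ be the integral over the
walls, per unit volume of plug, of
$\langle y^2\int(d\ph/2\pi)\,\hat p_n\psi\phi\rangle$, taken over incident
directions. For periodic functions the divergence theorem reads
\begin{equation}
\cell{\psi,\ph\cdot\nabla\phi}+\cell{\ph\cdot\nabla\psi,\phi}
=\{\psi^+,\phi^-\}+\{\psi^-,\phi^+\}.
\label{green}
\end{equation}
Suppose a periodic function $\delta$ obeys $(\ph\cdot\nabla+L)\delta=f$ and
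$\delta^--\beta{\cal Q}\delta^+=j$, with $(1,f)=(x,f)=0$ and ${\cal Q}j=j$.
Put $\phi^\dagger(\ph)=\phi(-\ph)$. The periodic function
$\psi=\phi_F^\dagger+F\xi$ obeys $(-\ph\cdot\nabla+L)\psi=-F\hat p_\xi$ and
$\psi^-=-\beta{\cal Q}\psi^+$. Applying (\ref{green}) to $\psi$ and
$\delta$ gives the first identity,
\begin{equation}
\cell{F\hat p_\xi,\delta}=-\cell{\phi_F^\dagger,f}+\{\phi_F^{\dagger+},j\}.
\label{recip}
\end{equation}
The choice $\delta=\phi_P+\xi$ yields the Onsager relation
$M_{12}=\cell{(x-\sigma)\hat p_\xi,\phi_P}$.

Next define the dissipation
$D(\phi)=\cell{\phi,L\phi}+\{\phi^+,\beta{\cal Q}\phi^+\}$. Equation
(\ref{green}) gives $D(\delta)=\cell{\delta,f}-\{\delta^+,j\}$, and hence
$M_{11}=D(\phi_P)$ and $M_{22}=D(\phi_T)$. If $f$ is also orthogonal to
$y\ph$, the Schwarz inequality gives, for any $\psi$,
\begin{equation}
|\cell{\psi,f}-\{\psi^+,j\}|^2\le D(\psi)\,{\cal N},\qquad
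D(\delta)\le{\cal N}\equiv\cell{f,L^{-1}f}+\{j,j/\beta\}.
\label{bound}
\end{equation}
For specular walls we shall have $j=0$, and the last term is omitted.

We now find $L$. Its matrix elements are
\begin{equation}
(\psi,L\phi)\propto\int\prod_i d^3p_i\;W\,\delta^3(\Delta{\bf p})\,
\delta(\Delta\epsilon)\,n_1n_2(1-n_3)(1-n_4)\,
\psi_1(\phi_1+\phi_2-\phi_3-\phi_4).
\end{equation}
Here $n_i=n_0(x_i)$, and the spin-averaged transition probability $W$ is
assumed smooth. Let $u=|{\bf p}_1+{\bf p}_2|/(p_1+p_2)$, and let $\gamma$
be the angle between the planes of the initial and final momenta. Removing
the momentum delta function leaves a measure proportional to
$W(p_1+p_2)\,du\,d\gamma\prod_i p_i\,dp_i$.

Exchanging $1\leftrightarrow2$ and $3\leftrightarrow4$ together preserves
this measure, $u$ and $\gamma$, but reverses $x_1-x_2$ and $x_3-x_4$. These
two differences therefore cannot appear at first order, and the measure is
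\begin{equation}
W_0(u,\gamma)\,[1+\lambda g(u,\gamma)(x_1+x_2)]\,du\,d\gamma\prod_i dx_i .
\end{equation}
The single function $g$ contains the energy dependence of both the
amplitude and the effective mass. A contact interaction with a parabolic
spectrum has $W_0$ constant and $g=1/2$, which comes from the factor
$p_1+p_2$.

The cosine of the angle between ${\bf p}_1$ and the total momentum is
$u+\lambda(x_1-x_2)(1-u^2)/2u$, and similarly for ${\bf p}_3$. To first
order it follows that
\begin{equation}
\begin{gathered}
\ph_1\cdot\ph_2=\omega_2,\qquad
\ph_1\cdot\ph_3=\omega_3+\tfrac12\lambda(1-\omega_3)(x_1+x_3-x_2-x_4),\\
\omega_2=2u^2-1,\qquad \omega_3=u^2+(1-u^2)\cos\gamma .
\end{gathered}
\end{equation}
The expansion fails for $u=O(\lambda)$. That region has weight
$O(\lambda)$, and its leading contribution is unchanged when all the $x_i$
change sign. It therefore does not couple even and odd functions of $x$ at
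first order.

Put $z=x/\pi$ and $\Lambda=\pi\lambda$. Under the Fermi factors, $x_1$ has
density proportional to $(1+z^2)w$. For given $x_1$, the variables $-x_2$,
$x_3$ and $x_4$ are distributed symmetrically and sum to $x_1$. The mean of
$x_1+x_2$ at given $x_1$ is thus $2x_1/3$, and the mean of $x_2+x_4$ at
given $x_1$ and $x_3$ is zero. Let $K\phi$ be the mean of $\phi(x_3)$ at
given $x_1$, and let $J\phi(x)=\phi(-x)$. The terms in $\phi_3$ and
$\phi_4$ contribute equally, so
\begin{equation}
\begin{split}
\ell\,(\psi,L_l\phi)=\Big\langle(1+z^2)\,\psi\Big[\,&1+A_lKJ-B_lK\\
&+\Lambda\big(\tfrac23\bar g z+A_l'(zK-Kz)J-B_l'(zK+Kz)\big)\Big]\phi\Big\rangle .
\end{split}
\label{form}
\end{equation}
This fixes $\ell$ as the mean free path at $x=0$. With a bar denoting the
average with weight $W_0\,du\,d\gamma$, the constants are
\begin{equation}
A_l=\overline{P_l(\omega_2)},\quad B_l=2\overline{P_l(\omega_3)},\quad
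A_l'=\overline{gP_l(\omega_2)},\quad
B_l'=\overline{gP_l(\omega_3)+(1-\omega_3)P_l'(\omega_3)} .
\end{equation}

The eigenfunctions of $K$ are known \cite{BS}. They are polynomials $e_N$
of degree $N-1$, with eigenvalues $k_N=2/[N(N+1)]$. The Fourier transform
of $e_N/\cosh(x/2)$ is proportional to
${\rm sech}(\pi k)\,P_N'(\tanh\pi k)$. We normalize them so that $e_1=1$,
$e_2=3z$, $e_3=(9-15z^2)/4$, and so on. The Legendre recurrences and
Parseval's theorem give
\begin{gather}
(2N+1)\,z\,e_N=(-1)^{N+1}\big[N^2e_{N+1}-(N+1)^2e_{N-1}\big],\label{rec}\\
\langle(1+z^2)e_Ne_M\rangle=h_N\delta_{NM},\qquad
h_N=N^2(N+1)^2/(2N+1),\\
\langle e_Ne_M\rangle=N(N+1)/2\qquad(M\ge N,\ M-N\ \text{even}).\label{gram}
\end{gather}
In this basis $K$ and $J$ are diagonal and $z$ is tridiagonal. The only
non-zero elements of (\ref{form}) are therefore
\begin{equation}
\ell\,(e_N,L_le_N)=h_N\Gamma_N,\qquad
\ell\,(e_N,L_le_{N+1})=(-1)^{N+1}\Lambda\,m_N\frac{h_Nh_{N+1}}{(N+1)^2}
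\label{matrix}
\end{equation}
and their transposes, where
\begin{equation}
\begin{aligned}
\Gamma_N&=1-[B_l+(-1)^NA_l]\,k_N,\\
m_N&=\tfrac23\bar g-(-1)^NA_l'(k_N-k_{N+1})-B_l'(k_N+k_{N+1}).
\end{aligned}
\end{equation}
A superscript $(l)$ is added where needed.

The conservation laws provide a check. For $l=0$ one finds
$\Gamma_1=\Gamma_2=m_1=m_2=0$, as number and energy conservation require.
For $l=1$ one has $B_1=1+A_1$ and $2B_1'=\bar g+A_1'+1-A_1$. Hence
$\Gamma_1=0$ and $m_1=-\Gamma_2$, which is the statement $L_1y=0$.

We call the scattering isotropic if $W_0$ and $g$ are constant. In that
case $[(1-\omega_3)/2]^{1/2}$ is uniform on $[0,1]$, as is $u$. With
$\alpha_l=\int_0^1P_l(1-2t^2)\,dt$, an integration by parts gives
\begin{equation}
A_l=(-1)^l\alpha_l,\quad B_l=2\alpha_l,\quad A_l'=gA_l,\quad
B_l'=g\alpha_l+\tfrac12[\alpha_l-(-1)^l].
\label{iso}
\end{equation}
Here $\alpha_1=1/3$ and $\alpha_2=1/5$.

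\section{Results and Analysis}

We first identify the cases in which collisions leave $c$ unchanged. Up to
$O(\lambda^2)$, $y=1+\lambda(x-\sigma)$ is an admissible $F$, and
$\phi_y=\phi_P+\lambda\phi_T$. By the Onsager relation,
\begin{equation}
(1-c)\,\lambda M_{22}=\cell{(x-\sigma)\hat p_\xi,\phi_y}.
\label{master}
\end{equation}
Equation (\ref{orth}) now shows that $c=1$ whenever $\phi_y$ is $y$ times a
function of position and direction alone.

This happens if the mean free paths are energy independent, in the sense
that $L_ly=y/\ell_l$ for each $l$ (with $1/\ell_0=1/\ell_1=0$). The factor
$y$ then passes through the streaming term, the collision term and the wall
condition. For such a model,
\begin{equation}
\Delta P/\Delta T={\cal L}\,s/3v
\label{gray}
\end{equation}
for every pore shape, every $\nu$ and every $\ell/d$.

It also happens for the true $L$ if the walls are replaced by uniformly
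distributed elastic scatterers of constant transport mean free path
$\ell_w$. The solution is then $\phi_y=y(\ell_w\hat p_\xi-\xi)$, which $L$
annihilates. So $c=1$ and $Z=Z_{\rm bd}$, and the Nordheim--Gorter rule is
exact to leading order in $\lambda$. This extends to the full collision
integral a relation implicit in Ref.~\cite{Lee}; its classical counterpart
is familiar from the dusty gas model \cite{Mason}. Neither model can
produce a downturn in (\ref{ng}) while $Z$ stays constant.

We turn to real walls with the true $L$, beginning with $d\ll\ell$. Take
$\nu<1$ and a pore space in which straight paths have bounded length. The
collisionless solution is $\phi_F=FX({\bf r},\ph)$, with $X+\xi$ of order
$d$. Let $I_l\ge0$ be the mean square, per unit volume of plug, of the
harmonic of order $l$ in $X$. It depends only on the walls.

The difference $\delta=\phi_y-yX$ has $f=-L(yX)$ and $j=0$. By
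(\ref{recip}), the right side of (\ref{master}) is therefore
$\cell{\phi_T^\dagger,L(yX)}$. To first order in $d/\ell$ we may put
$\phi_T=(x-\sigma)X$. Reversing $\ph$ multiplies each harmonic by $(-1)^l$,
and the terms $l=0,1$ vanish by conservation. Using
$x-\sigma=\pi(e_2/3-\Lambda e_1)$ and $y=e_1+\Lambda e_2/3$ in
(\ref{matrix}), together with $M_{22}=\pi^2M_{11}/3$, we obtain
\begin{equation}
1-c=\frac3{\ell M_{11}}\sum_{l\ge2}(-1)^lE_lI_l,\qquad
E_l=\tfrac45\big(m_1^{(l)}+\Gamma_2^{(l)}\big)-\tfrac43\Gamma_1^{(l)} .
\label{onset}
\end{equation}
This holds for any $W$. The same argument applied to $\phi_P-X$ gives
\begin{equation}
\frac Z{Z_{\rm bd}}=1-S_e+S_o,\qquad
S_{e,o}=\frac4{3\ell M_{11}}\sum_{l\ge2\ {\rm even,\,odd}}\Gamma_1^{(l)}I_l .
\end{equation}
Both sums are non-negative and proportional to $d/\ell\propto T^2$. They
cannot both vanish, because $\Gamma_1^{(l)}>0$ for $l\ge2$ and some such
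$I_l$ is positive. Indeed, if $X=X_0+\ph\cdot{\bf X}_1$, the part of
$\ph\cdot\nabla X=0$ that is odd in $\ph$ gives $\nabla X_0=0$, which
contradicts the imposed gradient.

For isotropic scattering, (\ref{iso}) gives
\begin{equation}
\begin{aligned}
l\ \text{even:}\quad&\Gamma_1=\Gamma_2=1-\alpha_l,
&&m_1=\tfrac23(g+1)\Gamma_1,&&E_l=\tfrac8{15}\,g\,\Gamma_1,\\
l\ \text{odd:}\quad&\Gamma_1=1-3\alpha_l,\ \ \Gamma_2=1-\alpha_l/3,
&&m_1=\tfrac23(g\Gamma_1-1-\alpha_l),&&E_l=\tfrac8{15}(g-2)\Gamma_1 .
\end{aligned}
\end{equation}
Hence
\begin{equation}
c=1-\tfrac65\,[\,gS_e+(2-g)S_o\,],
\end{equation}
and the coefficient extracted by the Nordheim--Gorter rule is
\begin{equation}
\left(\frac{\Delta P}{\Delta T}\right)_{\rm NG}
=\frac{cZ}{Z_{\rm bd}}\,\frac s{3v}
=\frac s{3v}\left[1-\frac{5+6g}5\,S_e-\frac{7-6g}5\,S_o\right].
\label{down}
\end{equation}
For $-5/6<g<7/6$ the correction is strictly negative whatever the pore
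shape. For a contact interaction it is $-(8S_e+4S_o)/5$. If the flow
impedance does not change with temperature, then $S_e=S_o$ and the
correction is $-12S_o/5$, which is negative for every $g$.

Consider next the hydrodynamic limit, $\ell/d\to0$ at fixed temperature,
with lengths in units of $d$. The walls are either specular or have
$\nu\le\nu_0<1$. In the second case $\nu$ may be any function of energy,
which allows for a giant effect. Define $a(x)$ and $b(x)$, both of order
$\ell$, by
\begin{equation}
L_2b=y,\qquad L_1a=x-\sigma,\qquad(a,b)=0 .
\label{ab}
\end{equation}
The second equation is solvable by (\ref{orth}), and fixes $a$ up to a
multiple of $y$. The third fixes that multiple, since
$(y,b)=(b,L_2b)>0$. Physically it makes the viscous stress cancel the
thermal stress.

Take the trial functions
\begin{equation}
\psi_T=(x-\sigma)\tau-a\,\ph\cdot\nabla\tau,\qquad
\psi_P=\Pi+y\,\ph\cdot{\bf U}-b\,\ph\ph:\nabla{\bf U},
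\end{equation}
with $\tau+\xi$, $\Pi+\xi$ and ${\bf U}$ periodic. Here $\tau$ is harmonic,
with zero normal derivative at the walls. The pair $\Pi,{\bf U}$ solves the
Stokes equations
\begin{equation}
\nabla\Pi=\frac{(y,b)}{5(y,1)}\nabla^2{\bf U},\qquad\nabla\cdot{\bf U}=0,
\label{stokes}
\end{equation}
so that ${\bf U}\propto1/\ell$. At a specular wall we impose zero normal
velocity and zero tangential stress. Otherwise we impose ${\bf U}=0$.

The errors $\delta_T=\phi_T-\psi_T$ and $\delta_P=\phi_P-\psi_P$ have the
sources
\begin{equation}
\begin{aligned}
f_T&=a\,\ph\ph:\nabla\nabla\tau,& j_T&=-\beta a\,\ph\cdot\nabla\tau,\\
f_P&=-\ph\cdot\nabla(\Pi-b\,\ph\ph:\nabla{\bf U}),\quad&
j_P&=\beta{\cal Q}\psi_P^+-\psi_P^- .
\end{aligned}
\end{equation}
These meet the conditions of (\ref{bound}). The function $f_T$ is a pure
$l=2$ harmonic. The function $f_P$ is odd in $\ph$, and is orthogonal to
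$y\ph$ by (\ref{stokes}). Both $j_T$ and $\psi_P^-$ are linear in the
tangential part of $\ph$, so their angular means vanish. At a specular wall
$j_T=j_P=0$, because $\psi_P^-$ is proportional to the tangential stress.
Counting powers of $\ell$,
\begin{equation}
\begin{aligned}
{\cal N}_P&=O(\ell),&{\cal N}_T&=O(\ell^3)&&(\nu=1),\\
{\cal N}_P&=O(1),&{\cal N}_T&=O(\ell^2)&&(\nu\le\nu_0).
\end{aligned}
\end{equation}

Let $\Phi>0$ be the integral of $|\nabla\tau|^2$ per unit volume of plug.
It equals that of $-\partial_\xi\tau$. Since $D^{1/2}$ obeys the triangle
inequality, (\ref{bound}) shows that
\begin{equation}
M_{11}\simeq D(\psi_P)\propto1/\ell,\qquad
M_{22}\simeq D(\psi_T)\simeq\tfrac13\Phi\,(x-\sigma,a)\propto\ell .
\end{equation}
Now apply (\ref{recip}) to $\delta_T$, write $\phi_P=\psi_P+\delta_P$, and
bound the part containing $\delta_P$ by (\ref{bound}):
\begin{equation}
M_{12}=\tfrac13\Phi\,(1,a)-\cell{\psi_P^\dagger,f_T}
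+\{\psi_P^{\dagger+},j_T\}+O\big(\sqrt{{\cal N}_P{\cal N}_T}\big).
\end{equation}
The second term is proportional to $(a,b)$ and vanishes. The last two terms
together are $O(\ell^2)$ for specular walls and $O(\ell)$ otherwise. The
geometrical factor $\Phi$ cancels from $c$, and we conclude that
\begin{equation}
\frac{\Delta P}{\Delta T}=O\Big(\frac{\ell^2}{d^2}\Big)\quad\text{(both kinds of wall)},
\qquad
c\to c_\infty=-\frac{(1,a)}{\lambda\,(x-\sigma,a)}\quad(\nu=1).
\label{hydro}
\end{equation}
The Nordheim--Gorter rule predicts order $\ell/d$, so it fails by at least
one power of $\ell/d$. It omits the viscous return flow, which becomes
easier as $\ell$ decreases. The error constants above may depend on
$\lambda$, so the limit $\ell/d\to0$ is taken first.

Equation (\ref{matrix}) gives $c_\infty$ at low temperature. By
(\ref{gram}), the sources in (\ref{ab}) have the components
\begin{equation}
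(e_N,y)=\begin{cases}1&N\ \text{odd}\\3\Lambda&N\ \text{even,}\end{cases}
\qquad
(e_N,z-\Lambda)=\begin{cases}1&N\ \text{even}\\-3\Lambda&N\ge3\ \text{odd.}\end{cases}
\end{equation}
Solving the tridiagonal systems to first order gives
\begin{equation}
\frac b\ell=\sum_{\rm odd}t_N^{(2)}e_N+\Lambda\sum_{\rm even}q_N^{(2)}e_N,\qquad
\frac a{\pi\ell}=\sum_{\rm even}t_N^{(1)}e_N-\Lambda\sum_{\rm odd}q_N^{(1)}e_N,
\end{equation}
where
\begin{equation}
t_N=\frac1{h_N\Gamma_N},\qquad
q_N=\frac1{\Gamma_N}\left[\frac3{h_N}-\frac{m_{N-1}}{N^2\Gamma_{N-1}}
+\frac{m_N}{(N+1)^2\Gamma_{N+1}}\right]\quad(N\ge2),
\end{equation}
and $q_1^{(1)}$ is still free. By (\ref{rec}), the components of
$y^2b/\ell$ with $N$ even are $\Lambda r_N$, where
\begin{equation}
r_N=q_N^{(2)}+\frac2{N^2\Gamma^{(2)}_{N-1}}-\frac2{(N+1)^2\Gamma^{(2)}_{N+1}} .
\end{equation}

For any sequence put $[t]_i=t_i+t_{i+2}+t_{i+4}+\cdots$. Equation
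(\ref{gram}) then says that
$\langle\sum t_Ne_N\sum q_Me_M\rangle=\sum_i(2i-1)[t]_i[q]_i$. With this,
(\ref{hydro}) becomes $c_\infty=-2+[q^{(1)}]_1/[t^{(1)}]_2$. The condition
$(a,b)=0$ becomes
\begin{equation}
\sum_{i\ \rm even}(2i-1)[t^{(1)}]_i[r]_i
=\sum_{i\ \rm odd}(2i-1)[t^{(2)}]_i[q^{(1)}]_i .
\end{equation}
Eliminating $[q^{(1)}]_1$, we find for any $W$
\begin{equation}
c_\infty=-2+\frac{\displaystyle\sum_{i=2,4,\ldots}(2i-1)[t^{(1)}]_i[r]_i
-\sum_{i=3,5,\ldots}(2i-1)[t^{(2)}]_i[q^{(1)}]_i}{[t^{(1)}]_2\,[t^{(2)}]_1}.
\label{series}
\end{equation}

Table~\ref{tab} lists the leading terms for a contact interaction. For
large $N$ the sequences $t_N$, $q_N$ and $r_N$ approach $1/h_N$,
$8/(3h_N)$ and $14/(3h_N)$. The tails therefore follow from
$[1/h]_i=\sum_{k\ge i}(-1)^{k-i}k^{-2}$. Terms beyond the table add 0.008
and 0.004 to the two sums, which total 0.5796 and 0.1231. The denominator
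is 0.1982, so
\begin{equation}
c_\infty=0.30\qquad\text{(contact interaction)}.
\end{equation}
Energy-independent mean free paths, Eq.~(\ref{gray}), thus overestimate $c$
by more than a factor of three. Since $Z\propto T^{-2}$ and $R\propto T$ in
this limit, the specular-wall coefficient varies as $T^{-3}$. The
Nordheim--Gorter rule gives $T^{-1}$.

\begin{table}[t]
\caption{The sums entering Eq.~(\ref{series}) for a contact interaction,
from Eq.~(\ref{iso}) with $g=1/2$. In addition, $[t^{(2)}]_1=1.0119$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$i$&$[t^{(1)}]_i$&$[r]_i$&$i$&$[t^{(2)}]_i$&$[q^{(1)}]_i$\\ \hline
2&0.1958&0.8540&3&0.0744&0.2611\\
4&0.0396&0.1835&5&0.0241&0.0700\\
6&0.0163&0.0759&7&0.0117&0.0325\\
8&0.0088&0.0411&9&0.0069&0.0188
\end{tabular}
\end{ruledtabular}
\end{table}

We can now return to the measurements. Sawkey et al.\ report that the
manometer time constant, which is proportional to $Z$, did not vary up to
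20~mK. For constant $Z$ and isotropic scattering, Eq.~(\ref{down}) requires
their corrected coefficient to bend below the linear law, as it did. The
relative correction is of order $d/\ell$, the same order as the correction
they applied. No decrease of the true boundary coefficient is needed to
produce a downturn. This comparison tests only the sign. The $I_l$ of their
powder are unknown, scattering in dense $^3$He is not isotropic, and
$d/\ell$ is not small at 20~mK.

The two low temperature anomalies have a different origin, since
$c{\cal L}\to1$ as $d/\ell\to0$. For elastic walls Eq.~(\ref{mott}) shows
what each requires. The value $s/6v$ would need $G\propto p^{5/2}$. The
pure $^3$He value at 2~mK, $15\times s/3v$, needs
\begin{equation}
\langle xG\rangle/\langle G\rangle=-4\sigma\approx-0.022,
\end{equation}
where we have used $\sigma\approx2.8\,T/{\rm K}$ \cite{Grey}. The entropy
carried with the flow is thus negative, so it cannot be the entropy of the
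solid surface layers being dragged along. Because $\int_0^\infty
xw\,dx=\ln2$, the difference $G(-x)-G(x)$ must reach 3\% of
$\langle G\rangle$ at some $x>0$. Moreover, static magnetic roughness whose
$G$ is independent of $T$ and smooth on the scale $k_BT$ gives a
coefficient linear in $T$, unlike the observed $T^{0.3}$. Structure tied to
the Fermi level, as in Kondo's mechanism \cite{Kondo}, remains the natural
candidate.

\section{Conclusions}

The collisionless result $s/3v$ generalizes to $c{\cal L}s/3v$. The
Nordheim--Gorter rule amounts to setting $cZ/Z_{\rm bd}=1$. It is exact for
uniformly distributed scatterers, but for real pores it fails at both ends
of the crossover. Near the Knudsen limit its error is given by
Eqs.~(\ref{onset})--(\ref{down}), and for a contact interaction it has the
sign found experimentally. In the hydrodynamic limit the rule has the wrong
power of $\ell/d$. There, for specular walls, $c$ is independent of the
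pore geometry and is given by Eq.~(\ref{series}).

For the true collision integral in real pores we have not evaluated $c$ at
$\ell\sim d$, although Eq.~(\ref{matrix}) supplies the operator needed to
do so. The factor of two in the plated plug and the size of the giant
effect also remain open.

Equation (\ref{law}) can be rewritten in terms of the heat current $\dot Q$
as $c=np_Fv_F\,\Delta P/(Z\dot Q)$. The quantity $c$ can therefore be
measured without measuring $\Delta T$, provided $Z$ is recorded at each
temperature. Such an experiment would test the decrease predicted here and
give an independent check of the value $s/6v$.

\end{document}
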